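# Sharp $L^p$ estimates and compactness for half-space nonlocal gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_w$ be the half-space nonlocal gradient with kernel $w$, and let $\Phi_w(t)=\int\min(1,t|z|)\,w(z)\,dz$. For every radial kernel in dimension $d\ge2$ and every $1\le p\le\infty$ we prove the sharp estimate
$$\|u(\cdot+h)-u\|_p\le C_d\,\Phi_w(1/|h|)^{-1}\|G_wu\|_p .$$
It yields a necessary and sufficient condition for compactness along any sequence of such kernels. In particular, the compactness conjecture of Han, Mengesha and Tian holds for $d\ge2$, in every $L^p$. We show that it fails for $d=1$. For $1<p<\infty$ we also prove that $\|G_wu\|_p$ is equivalent to $\|\phi_w(\sqrt{-\Delta})u\|_p$ for an explicit Bernstein function $\phi_w$, with constants independent of the kernel.

## 1. Introduction

Fix a unit vector $\nu\in\mathbb R^d$ and put $H=\{z:z\cdot\nu>0\}$. A *kernel* is a measurable function $w:H\to[0,\infty)$ with $0<\int_H\min(1,|z|)w\,dz<\infty$. Write $\tau_hu=u(\cdot+h)$ and define
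$$
G_wu=G_w^\nu u=\int_H\frac z{|z|}\,(\tau_zu-u)\,w(z)\,dz,
\qquad
\Phi_w(t)=\int_H\min(1,t|z|)\,w(z)\,dz .
$$
The Fourier symbol of $G_w$ is
$$
\lambda_w(\xi)=\int_H\frac z{|z|}\,(e^{i\xi\cdot z}-1)\,w(z)\,dz .
$$

For $u\in L^p(\mathbb R^d)$, the distribution $G_wu$ is defined as in [6, 7] by $\langle G_wu,\zeta\rangle=\int u\,G_w^*\zeta$. Here $G_w^*$ is obtained from $G_w$ by replacing $\tau_z$ with $\tau_{-z}$. For a finite measure, $\|\cdot\|_1$ denotes total variation. Otherwise, a distribution that is not in $L^p$ has $L^p$ norm $+\infty$.

We call a sequence of kernels $(w_n)$ **$p$-compact** if every sequence $(u_n)$ with
$$
\sup_n\big(\|u_n\|_p+\|G_{w_n}u_n\|_p\big)<\infty \tag{1.1}
$$
is relatively compact in $L^p_{\rm loc}(\mathbb R^d)$.

### 1.1 Previous results

Lee and Du [9] introduced these operators on periodic domains. Han and Tian [7] proved an $L^2$ Poincaré inequality on bounded domains. To my knowledge, the best compactness results are those of Han, Mengesha and Tian [6, Theorems 3.3, 3.6 and 3.11]. For radial kernels, with some monotonicity assumptions when $d=1$, they prove $2$-compactness in two situations.

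1. $w_n\nearrow w$, where $w$ is a nonintegrable kernel. This includes constant sequences.
2. The kernels concentrate, in the sense that
$$
\int_{H\setminus B_R}w_n\,dz\to0,\qquad \int_{H\cap B_R}|z|\,w_n\,dz\to d\qquad\text{for every }R>0, \tag{1.2}
$$
and they belong to one of three classes: rescalings of one kernel, Riesz kernels, or kernels satisfying a coupled tail and second-moment condition.

They deduce uniform $L^2$ Poincaré inequalities by contradiction. They conjecture that (1.2) alone suffices for radial kernels, and they ask whether compactness holds for $1<p<\infty$ [6, Sections 3.2 and 6].

Two neighbouring theories do not answer these questions.

- For gradients defined by integration over all of $\mathbb R^d$, there is an $L^p$ theory due to Bellido, Mora-Corral and Schönberger [1], with varying horizons treated in [4]. Happ, Kreisbeck and Mora-Corral [8] recently identified the resulting spaces as potential spaces. That theory concerns a different operator, and it assumes monotonicity and differentiability of the kernel in order to apply Mikhlin's theorem.
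- The compactness theorems of Bourgain, Brezis and Mironescu [2] and Ponce [11] have the absolute value inside the $z$-integral, so there is no cancellation to overcome.

### 1.2 New results

Call a kernel $w$ **$\Lambda$-admissible** if $w_0\le w\le\Lambda w_0$ for some radial kernel $w_0$, where $w_0$ is required to be nonincreasing if $d=1$. Thus, for $d\ge2$, *every* radial kernel is $1$-admissible.

**Theorem 1 (translation and Poincaré inequalities).** There is $C=C(d,\Lambda)$ such that for every $\Lambda$-admissible $w$, every $1\le p\le\infty$, every $u\in L^p(\mathbb R^d)$ and every $h\ne0$,
$$
\|\tau_hu-u\|_p\le\frac{C}{\Phi_w(1/|h|)}\,\|G_wu\|_p . \tag{1.3}
$$
If $u$ vanishes outside a measurable set $E$ with $0<|E|<\infty$, then
$$
\|u\|_p\le\frac{C}{\Phi_w(|E|^{-1/d})}\,\|G_wu\|_p . \tag{1.4}
$$
Up to the value of $C$, (1.3) is optimal for each $w$, $p$ and $h$, and (1.4) is optimal for each $w$, $p$ and ball $E$.

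**Theorem 2 (compactness criterion).** Let $1\le p\le\infty$. A sequence of $\Lambda$-admissible kernels is $p$-compact if and only if
$$
\lim_{t\to\infty}\ \liminf_{n\to\infty}\ \Phi_{w_n}(t)=\infty . \tag{1.5}
$$

For example, if $w_n\nearrow w$, then by monotone convergence (1.5) says exactly that $\int w=\infty$.

**Theorem 3 (the conjecture of [6]).**

(a) Let $(w_n)$ be radial kernels satisfying (1.2), nonincreasing if $d=1$. Then $(w_n)$ is $p$-compact for all $1\le p\le\infty$. If (1.1) holds and $u_n\to u$ in $L^p_{\rm loc}$, then $u\in W^{1,p}(\mathbb R^d)$ (or $u\in BV(\mathbb R^d)$ if $p=1$), and
$$\|\nabla u\|_p\le\liminf_n\|G_{w_n}u_n\|_p .$$
If moreover $1<p<\infty$ and all $u_n$ vanish outside a bounded Lipschitz domain $\Omega$, then $u\in W_0^{1,p}(\Omega)$.

(b) For $d=1$ there are kernels satisfying (1.2) that are not $p$-compact for any $p$.

(c) Let $d=1$ and $1<p<\infty$. An arbitrary sequence of kernels with $\sup_n\Phi_{w_n}(1)<\infty$ is $p$-compact if and only if
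$$
\lim_{t\to\infty}\ \liminf_{n\to\infty}\ \inf_{|\xi|\ge t}|\lambda_{w_n}(\xi)|=\infty . \tag{1.6}
$$

Finally, we identify the energy itself. Put $|D|=\sqrt{-\Delta}$ and
$$
\phi_w(t)=\int_H(1-e^{-t|z|})\,w(z)\,dz .
$$

**Theorem 4 (norm equivalence).** Let $1<p<\infty$. There is $C=C(d,p)$ such that for every $1$-admissible $w$ and every $u\in L^p(\mathbb R^d)$,
$$
C^{-1}\|\phi_w(|D|)u\|_p\le\|G_wu\|_p\le C\|\phi_w(|D|)u\|_p . \tag{1.7}
$$
For any two directions $\nu,\nu'$ and corresponding $1$-admissible kernels $w,w'$ with $\Phi_w\le B\,\Phi_{w'}$,
$$
\|G_w^\nu u\|_p\le CB\,\|G_{w'}^{\nu'}u\|_p . \tag{1.8}
$$
Vector fields $u\in L^p(\mathbb R^d;\mathbb R^d)$ satisfy the Korn inequality
$$
\|G_wu\|_p\le C\,\|G_wu+(G_wu)^T\|_p . \tag{1.9}
$$

In particular, the energy space does not depend on $\nu$.

### 1.3 Method

The symbol $\lambda_w$ need not satisfy Mikhlin bounds. Instead we use the fact that $\nu\cdot G_w$ generates a Lévy process, and so is dissipative in every $L^p$. This is the $L^p$ counterpart of the sign of $\operatorname{Re}(\nu\cdot\lambda_w)$ exploited in [6, 7, 9].

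We split off the long jumps, a device familiar from the coupling of Lévy processes [12], and show that three long jumps have a smoothing effect that is uniform in the kernel. A stopping argument then sums the high frequencies, and a telescoping argument sums the low frequencies. Neither loses anything at $p=1$ or $p=\infty$.

Theorem 4 combines the multiplier argument of Carbery [3] and Seeger [13] with Newman's proof of Wiener's lemma [10].

## 2. Preliminaries

In Sections 2–4, constants $c,C>0$ depend only on $d$ and $\Lambda$. We usually drop the index $w$ and write $d\kappa=w\,dz$ on $H$. When $d=1$ we take $H=(0,\infty)$.

The function $\Phi$ is nondecreasing, and $\Phi(t)/t$ is nonincreasing. Minkowski's inequality gives, for every $t>0$,
$$
\|Gu\|_p\le\int\|\tau_zu-u\|_p\,d\kappa\le\Phi(t)\big(2\|u\|_p+t^{-1}\|\nabla u\|_p\big). \tag{2.1}
$$

**Smooth functions.** Let $X_p$ be the space of smooth functions whose derivatives of all orders $\ge0$ lie in $L^p\cap L^\infty$. On $X_p$, the integral defining $G$ converges absolutely, and $G$ commutes with convolution by finite measures. If $u\in L^p$ and $\eta_\varepsilon$ is a standard mollifier, then $u*\eta_\varepsilon\in X_p$ and $G(u*\eta_\varepsilon)=(Gu)*\eta_\varepsilon$. By Fatou's lemma, it suffices to prove (1.3), and (4.1) below, for $u\in X_p$.

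**Scaling.** The kernel $t^{-d}w(\cdot/t)$ is again $\Lambda$-admissible. Its symbol is $\lambda(t\,\cdot)$ and its function $\Phi$ is $\Phi(t\,\cdot)$. We use this to normalize scales to $1$.

**Frequency cutoffs.** Fix a real radial $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $\overline{B_1}$, and put $\beta=\chi-\chi(2\,\cdot)$. Fix $\tilde\beta\in C_c^\infty(\{1/4<|\xi|<4\})$ equal to $1$ on $\operatorname{supp}\beta$. Define
$$S_t=\chi(D/t),\qquad \Delta_t=S_t-S_{t/2}=\beta(D/t).$$
These operators are bounded on $L^p$, uniformly in $t>0$ and $1\le p\le\infty$. They satisfy
$$
S_{t/2}(I-S_t)=0,\qquad S_{t/4}\Delta_t=0,\qquad S_{2t}\Delta_t=\Delta_t,\qquad \|\nabla^jS_tu\|_p\le C_jt^j\|u\|_p .
$$

**Moments.** Define
$$
b(t)=\kappa\{|z|>1/t\},\qquad \Psi(t)=\int\min(1,t^2|z|^2)\,d\kappa,
$$
$$
F(t)=\int\frac{z\otimes z}{|z|\,(1+t|z|)}\,d\kappa,\qquad f(t)=\operatorname{tr}F(t)=\int\frac{|z|}{1+t|z|}\,d\kappa .
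$$
For a radial kernel, $F=(f/d)I$, because the integrand is even in $z$. Comparing with $w_0$, we obtain
$$
F(t)\ge\frac{f(t)}{d\Lambda}\,I,\qquad \tfrac12\Phi(t)\le tf(t)\le\Phi(t),\qquad f(t)\le f(t/2)\le2f(t). \tag{2.2}
$$
Also,
$$
t\big(f(t/2)-f(t)\big)=\int\frac{t^2|z|^2}{(1+t|z|)(2+t|z|)}\,d\kappa\ge\tfrac16\Psi(t). \tag{2.3}
$$

For $v\in X_p$ we have
$$
Gv-F(t)\nabla v=\int\frac z{|z|}\Big(\tau_zv-v-\frac{z\cdot\nabla v}{1+t|z|}\Big)d\kappa .
$$
Taylor's formula for $t|z|\le1$ and the triangle inequality for $t|z|>1$ give
$$
\|Gv-F(t)\nabla v\|_p\le C\,\Psi(t)\sum_{j=0}^2t^{-j}\|\nabla^jv\|_p . \tag{2.4}
$$

**Lemma 2.1.** Let $d\ge2$ and $\Sigma=\mathbb S^{d-1}\cap H$. Then
$$\Big|\int_\Sigma\theta\,e^{i\xi\cdot\theta}\,d\theta\Big|\le C|\xi|^{-1/2}.$$

*Proof.* Choose coordinates with $\xi=|\xi|e_1$. Write $\theta=(\rho\cos\alpha,\rho\sin\alpha,y)$, where $y$ lies in the unit ball of $\mathbb R^{d-2}$ and $\rho=\sqrt{1-|y|^2}$. If $d=2$, there is no $y$ and $\rho=1$. Surface measure is $d\alpha\,dy$.

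For fixed $y$, the condition $\theta\in H$ defines an arc. Split it into boundedly many intervals, on each of which either $|\cos\alpha|\ge1/2$, or $|\sin\alpha|\ge1/2$ and $\sin\alpha$ is monotone. Van der Corput's lemma [14, Chapter VIII, §1], or the trivial bound if $\rho|\xi|\le1$, bounds the $\alpha$-integral by $C(\rho|\xi|)^{-1/2}$. Finally, $\int_{|y|<1}\rho^{-1/2}dy<\infty$. ∎

**Lemma 2.2.** Every $\Lambda$-admissible kernel satisfies
$$c\,\Phi(|\xi|)\le|\lambda(\xi)|\le2\Phi(|\xi|).$$

*Proof.* The upper bound is immediate. For the lower bound, we first show that
$$
|\lambda(\xi)|\ge-\operatorname{Re}\big(\nu\cdot\lambda(\xi)\big)=\int(1-\cos\xi\cdot z)\frac{z\cdot\nu}{|z|}\,d\kappa\ge c\,\Psi(|\xi|). \tag{2.5}
$$
(Compare [6, Lemma 2.2].) It suffices to prove the last inequality for $w=w_0$.

Let $d\ge2$. The function $\int_\Sigma(1-\cos\xi\cdot\theta)\,\theta\cdot\nu\,d\theta$ is at least $c|\xi|^2$ for $|\xi|\le1$. It is continuous and positive for $\xi\neq0$, and it has a positive limit at infinity by Lemma 2.1. It is therefore at least $c\min(1,|\xi|^2)$, and polar coordinates give (2.5).

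Let $d=1$. By the layer-cake formula it suffices to treat $w_0=\mathbf 1_{(0,r)}$. In that case
$$
\int_0^r(1-\cos\xi z)\,dz=r\Big(1-\frac{\sin r\xi}{r\xi}\Big)\ge cr\min(1,r^2\xi^2)\ge c\,\Psi(|\xi|).
$$

Now apply (2.4) with $v=e^{i\xi\cdot x}$, $p=\infty$ and $t=|\xi|$. Together with (2.2) and (2.5), this gives
$$
c\,\Phi(|\xi|)\le|F(|\xi|)\xi|\le|\lambda(\xi)|+C\Psi(|\xi|)\le C|\lambda(\xi)|. \qquad\blacksquare
$$

## 3. Long jumps

Put $d\kappa'=\frac{z\cdot\nu}{|z|}\,d\kappa$. This is a nonnegative measure, and
$$
Lv:=\nu\cdot Gv=\int(\tau_zv-v)\,d\kappa' .
$$

**Lemma 3.1.** Suppose $b(1)>0$. There are a probability measure $\mu$ and a number $M\ge c\,b(1)$ such that $M\mu\le\kappa'$ and
$$
\|\tau_h\mu^{*3}-\mu^{*3}\|_1\le C|h|^{1/2}\qquad(h\in\mathbb R^d). \tag{3.1}
$$

*Proof.* Only $0<|h|\le1$ needs attention.

Let $d=1$. Take $M\,d\mu=\min(w_0(z),w_0(1))\,dz$ on $(0,\infty)$, so that
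$$M=w_0(1)+\int_1^\infty w_0\,dz\ge b(1)/\Lambda .$$
The density of $\mu$, extended by zero, has total variation $2w_0(1)/M\le2$ on $\mathbb R$. Hence $\|\tau_h\mu-\mu\|_1\le2|h|$, which implies (3.1).

Let $d\ge2$. Take $M\,d\mu=\mathbf 1_{\{|z|>1\}}\frac{z\cdot\nu}{|z|}\,w_0\,dz$ on $H$. Then $M\ge c\,b(1)$.

Let $\sigma_1$ be the probability measure on $\Sigma$ proportional to $\theta\cdot\nu\,d\theta$, and let $\sigma_r$ be its image under $\theta\mapsto r\theta$. The measure $\mu$ is an average of the $\sigma_r$ with $r>1$. It therefore suffices to prove the bound in (3.1) for
$$
\omega=\sigma_{r_1}*\sigma_{r_2}*\sigma_{r_3},\qquad r_1\ge r_2\ge r_3\ge1 .
$$

Lemma 2.1 gives $|\hat\sigma_r(\xi)|^2\le C/(r|\xi|)$. We also have $\sigma_r(B(x,\varepsilon))\le C(\varepsilon/r)^{d-1}$ for all $x$ and $\varepsilon$. Majorizing the indicator of a ball by a Gaussian, we get for every $T>0$
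$$
\int_{|\xi|\le T}|\hat\sigma_r|^2\,d\xi\le CT^d\iint e^{-T^2|x-y|^2/4}\,d\sigma_r(x)\,d\sigma_r(y)\le C\,r^{1-d}\,T .
$$
Use this averaged bound for $r_1$ and the pointwise bound for $r_2$ and $r_3$. By Plancherel's theorem, $\tau_h\omega-\omega$ is an $L^2$ function, and
$$
\begin{aligned}
\|\tau_h\omega-\omega\|_2^2
&\le\frac C{r_2r_3}\int\min(|h|^2,|\xi|^{-2})\,|\hat\sigma_{r_1}(\xi)|^2\,d\xi\\
&\le\frac{C\,r_1^{1-d}}{r_2r_3}\sum_{T\in2^{\mathbb Z}}\min(|h|^2T,\,T^{-1})
\le\frac{C|h|}{r_1^{d-1}r_2r_3}.
\end{aligned}
$$
This function is supported in $\{x:\big||x|-r_1\big|\le3r_2\}$, a set of volume at most $Cr_1^{d-1}r_2$. The Cauchy–Schwarz inequality gives
$$\|\tau_h\omega-\omega\|_1\le C(|h|/r_3)^{1/2}\le C|h|^{1/2}. \qquad\blacksquare$$

**Lemma 3.2.** There is an integer $k=k(d,\Lambda)\ge1$ such that, with $K=2^k$, the following holds for all $t>0$ and $1\le p\le\infty$. If $v\in X_p$ and $S_{Kt}v=0$, then
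$$
b(t)\,\|v\|_p\le C\|Gv\|_p .
$$

*Proof.* By scaling take $t=1$, and assume $b(1)>0$. With $\mu$ and $M$ from Lemma 3.1, put
$$
Pv=\int\tau_zv\,d\mu,\qquad \kappa_0=\kappa'-M\mu\ge0,\qquad L_0v=\int(\tau_zv-v)\,d\kappa_0 .
$$

For every $g\in X_p$ we have $M\|g\|_p\le\|(M-L_0)g\|_p$. Indeed, if $\kappa_0$ has finite mass $N$, then
$$(M-L_0)g=(M+N)g-\int\tau_zg\,d\kappa_0,$$
and the claim is the triangle inequality. In general, restrict $\kappa_0$ to $\{|z|>\varepsilon\}$ and let $\varepsilon\to0$.

Since $L=L_0+M(P-I)$, we have $M-L_0=MP-L$. Therefore
$$
\|g\|_p\le\|Pg\|_p+M^{-1}\|Lg\|_p .
$$
Apply this to $g=v$, $Pv$ and $P^2v$. As $P$ is a contraction that commutes with $L$,
$$
\|v\|_p\le\|P^3v\|_p+3M^{-1}\|Gv\|_p . \tag{3.2}
$$

Because $S_Kv=0$, we can write $v=\int\check\chi(y)\,(v-\tau_{-y/K}v)\,dy$. By (3.1),
$$
\|P^3v\|_p\le CK^{-1/2}\Big(\int|\check\chi(y)|\,|y|^{1/2}dy\Big)\|v\|_p .
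$$
Choose $K$ so that the right side is at most $\frac12\|v\|_p$, and absorb it in (3.2). ∎

## 4. Proof of Theorem 1

Throughout this section, $1\le p\le\infty$, $u\in X_p$ and $t>0$.

**Lemma 4.1 (one frequency block).** $\Phi(t)\,\|\Delta_tu\|_p\le C\|Gu\|_p$.

*Proof.* By scaling take $t=1$. Put $v=\Delta_1u$ and $R=4K$. Since $S_{1/4}v=0$, Lemma 3.2 gives
$$
b(1/R)\,\|v\|_p\le C\|Gv\|_p .
$$
Let $\tilde w=w\mathbf 1_{\{|z|\le R\}}$ and $a=\Phi_{\tilde w}(1)$. Then $\Phi(1)=a+b(1/R)$, and
$$
\|G_{\tilde w}v\|_p\le\|Gv\|_p+2b(1/R)\|v\|_p\le C\|Gv\|_p .
$$

If $a>0$, then $\tilde w$ is $\Lambda$-admissible. By Lemma 2.2, $ca\le|\lambda_{\tilde w}|\le Ca$ on $\operatorname{supp}\tilde\beta$. For $|\alpha|\ge1$,
$$
|\partial^\alpha\lambda_{\tilde w}|\le\int_{|z|\le R}|z|^{|\alpha|}\,d\kappa\le R^{|\alpha|}a .
$$
Hence each derivative of the compactly supported function
$$m=a\,\tilde\beta\;\overline{\lambda_{\tilde w}}/|\lambda_{\tilde w}|^2$$
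is bounded independently of $w$, and so $\|\check m\|_1\le C$. Since $m\cdot\lambda_{\tilde w}=a\tilde\beta$, we have $av=m(D)\cdot G_{\tilde w}v$. Thus $a\|v\|_p\le C\|Gv\|_p$, which is also trivially true if $a=0$.

Adding the two bounds gives $\Phi(1)\|v\|_p\le C\|Gv\|_p\le C\|Gu\|_p$. ∎

These block estimates cannot simply be summed. At high frequencies $\Phi(t)$ may grow arbitrarily slowly, and at low frequencies $\Phi(t)/t$ may be almost constant. The next two lemmas deal with these two difficulties.

**Lemma 4.2 (high frequencies).**
$$
\|u-S_tu\|_p\le\frac C{\Phi(t)}\,\|Gu\|_p . \tag{4.1}
$$

*Proof.* Comparing integrands gives $2\Phi(s/2)\le\Phi(s)+b(s)$. Hence
$$
b(s)\le\tfrac12\Phi(s)\quad\Longrightarrow\quad\Phi(s)\ge\tfrac43\Phi(s/2).
$$
Put $t_j=2^jt$. Let $J$ be the least $j\ge1$ with $b(t_j)>\frac12\Phi(t_j)$, and let $J=\infty$ if there is none. For $1\le j<J$ we have $\Phi(t_j)\ge(4/3)^j\Phi(t)$. By Lemma 4.1,
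$$
\sum_{1\le j<J}\|\Delta_{t_j}u\|_p\le\frac C{\Phi(t)}\|Gu\|_p .
$$
If $J=\infty$ this proves (4.1), because $\|u-S_su\|_p\le Cs^{-1}\|\nabla u\|_p\to0$ as $s\to\infty$.

If $J<\infty$, put $N=J+k+1$ and $v=u-S_{t_N}u$. Then
$$
u-S_tu=\sum_{1\le j<J}\Delta_{t_j}u+\sum_{j=J}^N\Delta_{t_j}u+v .
$$
The second sum has $k+2$ terms. By Lemma 4.1, each has norm at most $C\|Gu\|_p/\Phi(t)$. Finally, $Kt_J=t_N/2$, so $S_{Kt_J}v=0$. Lemma 3.2 gives
$$
\|v\|_p\le\frac{C\|Gv\|_p}{b(t_J)}\le\frac{C\|Gu\|_p}{\Phi(t)}. \qquad\blacksquare
$$

**Lemma 4.3 (low frequencies).**
$$
\|\nabla S_tu\|_p\le\frac{Ct}{\Phi(t)}\,\|Gu\|_p .
$$

*Proof.* For $j\ge0$ put
$$s_j=2^{-j}t,\qquad F_j=F(s_j),\qquad f_j=f(s_j),\qquad \varepsilon_j=\frac1{f_j}-\frac1{f_{j+1}}\ge0 .$$
Then $\sum_j\varepsilon_j\le1/f_0$.

By (2.2), $\|F_j^{-1}\|\le C/f_j$. The matrix $F_{j+1}-F_j$ is positive semidefinite with trace $f_{j+1}-f_j$. Therefore
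$$
\|F_j^{-1}-F_{j+1}^{-1}\|=\|F_j^{-1}(F_{j+1}-F_j)F_{j+1}^{-1}\|\le C\varepsilon_j . \tag{4.2}
$$

Apply (2.4) at scale $s_j$ to $v=\Delta_{s_j}u=S_{2s_j}v$. Then use Lemma 4.1, followed by (2.2) and (2.3). This gives
$$
\begin{aligned}
\|\nabla\Delta_{s_j}u-F_j^{-1}\Delta_{s_j}Gu\|_p
&\le\frac{C\,\Psi(s_j)}{f_j\,\Phi(s_j)}\|Gu\|_p\\
&\le C\,\frac{f_{j+1}-f_j}{f_j^2}\|Gu\|_p\le C\varepsilon_j\|Gu\|_p .
\end{aligned}\tag{4.3}
$$

Summation by parts gives
$$
\sum_{j=0}^NF_j^{-1}\Delta_{s_j}=F_0^{-1}S_t+\sum_{j=1}^N(F_j^{-1}-F_{j-1}^{-1})S_{s_j}-F_N^{-1}S_{s_{N+1}} .
$$
By (4.2), this operator has norm at most $C/f_0$ on $L^p$. Summing (4.3) over $0\le j\le N$, we obtain
$$
\|\nabla S_tu-\nabla S_{s_{N+1}}u\|_p\le\frac C{f_0}\|Gu\|_p .
$$
Let $N\to\infty$. Since $\|\nabla S_su\|_p\le Cs\|u\|_p$ and $f_0\ge\Phi(t)/(2t)$, the lemma follows. ∎

**Proof of Theorem 1.** Take $t=1/|h|$. Then
$$
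\|\tau_hu-u\|_p\le2\|u-S_tu\|_p+|h|\,\|\nabla S_tu\|_p ,
$$
and Lemmas 4.2 and 4.3 give (1.3).

For (1.4), choose $r$ with $|B_r|=2|E|$. For each $x$, the set of $h\in B_r$ with $x+h\notin E$ has measure at least $|B_r|/2$. Hence
$$
|u(x)|\le\frac2{|B_r|}\int_{B_r}|u(x+h)-u(x)|\,dh .
$$
Minkowski's inequality and (1.3) give $\|u\|_p\le C\|Gu\|_p/\Phi(1/r)$. Since $\Phi(1/r)\ge c\,\Phi(|E|^{-1/d})$, this is (1.4).

For optimality, fix a nonzero $\zeta\in C_c^\infty(B_{1/2})$ and let $u=\zeta(t\,\cdot)$. By (2.1),
$$
\|Gu\|_p\le C\,\Phi(t)\,\|u\|_p . \tag{4.4}
$$
This shows that (1.4) is optimal for $E=B_{1/t}$. If $|h|=1/t$, then $u$ and $\tau_hu$ have disjoint supports, so $\|u\|_p\le\|\tau_hu-u\|_p$. Thus (1.3) is optimal as well. ∎

## 5. Compactness

We write $G_n,\Phi_n,\lambda_n,\dots$ for the objects attached to $w_n$. We use the following standard fact. If $(u_n)$ is bounded in $L^p$ and
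$$
\lim_{t\to\infty}\limsup_{n\to\infty}\|u_n-S_tu_n\|_p=0, \tag{5.1}
$$
then $(u_n)$ is relatively compact in $L^p_{\rm loc}$. Indeed, for fixed $t$ the sequence $(S_tu_n)$ is bounded in $C^1(\mathbb R^d)$. By the Arzelà–Ascoli theorem and (5.1), $(u_n)$ is totally bounded in $L^p(B_R)$ for each $R$.

**Proof of Theorem 2.** If (1.5) and (1.1) hold, then (4.1) gives (5.1).

Suppose (1.5) fails. Since $\liminf_n\Phi_n(t)$ is nondecreasing in $t$, it is bounded. So there are $n_1<n_2<\cdots$ with $\sup_j\Phi_{n_j}(j)<\infty$. With $\zeta$ as in (4.4), put $u_{n_j}=j^{d/p}\zeta(j\,\cdot)$, and put $u_n=0$ for all other $n$.

By (4.4), condition (1.1) holds. The functions $u_{n_j}$ are supported in $B_1$, have constant nonzero norm, and tend to $0$ almost everywhere. Hence they have no convergent subsequence in $L^p(B_1)$. ∎

**Proof of Theorem 3(a).** Split the integral defining $f_n(t)$ at $|z|=R$, use (1.2), and let $R\to0$. This shows that $f_n(t)\to d$ for every $t>0$. By (2.2), $\liminf_n\Phi_n(t)\ge dt$, so Theorem 2 gives $p$-compactness.

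Moreover, $F_n(1)=(f_n(1)/d)I\to I$, and $\Psi_n(1)\to0$ by (2.3). By (2.4), $G_n\zeta\to\nabla\zeta$ in every $L^q$, $1\le q\le\infty$, for each $\zeta\in C_c^\infty$. By reflection, $G_n^*\zeta\to-\nabla\zeta$ in every $L^q$.

If (1.1) holds and $u_n\to u$ in $L^p_{\rm loc}$, then $u\in L^p$ and
$$
\langle G_nu_n,\zeta\rangle=\int u_n\,G_n^*\zeta\to-\int u\,\nabla\zeta .
$$
So $G_nu_n\to\nabla u$ in distributions. The bound on $\|\nabla u\|_p$ follows from lower semicontinuity of the $L^p$ norm, or of total variation if $p=1$. The last assertion is the standard description of $W_0^{1,p}(\Omega)$ by zero extension for Lipschitz $\Omega$. ∎

Since $\liminf_n\Phi_n(t)\ge dt$, inequality (1.4) also gives a uniform Poincaré inequality under the hypotheses of Theorem 3(a). For each set $E$ with $0<|E|<\infty$, all large $n$, all $p$, and all $u\in L^p$ vanishing outside $E$,
$$\|u\|_p\le C_d\,|E|^{1/d}\,\|G_nu\|_p .$$

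**Proof of Theorem 3(c).** Here $\lambda_n(\xi)=\int_0^\infty(e^{i\xi z}-1)w_n\,dz$. By the Lévy–Khintchine formula, $e^{s\lambda_n}$ is the characteristic function of a probability measure for each $s>0$. Hence so is
$$(1-\lambda_n)^{-1}=\int_0^\infty e^{-s}e^{s\lambda_n}\,ds .$$
The multipliers
$$
m_{n,t}(\xi)=\frac{1-\chi(\xi/t)}{1-\lambda_n(\xi)}
$$
are therefore uniformly bounded on $L^1$ and $L^\infty$. Since $\operatorname{Re}\lambda_n\le0$, their norm on $L^2$ is at most $C/\inf_{|\xi|\ge t}|\lambda_n(\xi)|$.

The identity $u-S_tu=m_{n,t}(D)(u-G_nu)$ holds for Schwartz functions. It extends to $W^{1,p}$ by density, and then by mollification to all $u$ with $u,G_nu\in L^p$. By the Riesz–Thorin theorem, (1.6) and (1.1) imply (5.1).

We prove the converse for all $1\le p\le\infty$. If (1.6) fails, there are $n_1<n_2<\cdots$ and $|\xi_j|\to\infty$ with $\sup_j|\lambda_{n_j}(\xi_j)|<\infty$. For a nonzero real $\zeta\in C_c^\infty(\mathbb R)$,
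$$
G_n(e^{i\xi x}\zeta)=e^{i\xi x}\Big(\lambda_n(\xi)\zeta+\int e^{i\xi z}(\tau_z\zeta-\zeta)\,d\kappa_n\Big).
$$
By (2.1), the last integral has $L^p$ norm at most $C_\zeta\Phi_n(1)$. Taking real parts shows that $u_{n_j}=\zeta\cos(\xi_jx)$, with $u_n=0$ for all other $n$, satisfies (1.1). The functions $u_{n_j}$ tend to $0$ in distributions, while their norms stay bounded away from $0$. So $(w_n)$ is not $p$-compact. ∎

**Proof of Theorem 3(b).** For $n\ge2$ take
$$
w_n(z)=n^3\,\mathbf 1_{(1/n,\;1/n+1/n^2)}(|z|).
$$
The supports shrink to the origin, and $\int_0^\infty zw_n\,dz=1+\frac1{2n}$. So (1.2) holds and $\sup_n\Phi_n(1)<\infty$.

On the support in $H$ we have $|e^{2\pi inz}-1|\le2\pi/n$, and $\int_0^\infty w_n\,dz=n$. Thus $|\lambda_n(2\pi n)|\le2\pi$, and (1.6) fails. By the preceding proof, $(w_n)$ is not $p$-compact for any $p$. ∎

A similar one-dimensional resonance is known for double-integral energies [2, 11].

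## 6. Proof of Theorem 4

Let $\mathcal M_p$ be the Banach algebra of Fourier multipliers on $L^p$. Its norm dominates the supremum norm and is invariant under complex conjugation. We use two classical theorems, valid for $1<p<\infty$ (see [5]).

- **Mikhlin.** If $|\partial^\alpha m(\xi)|\le B|\xi|^{-|\alpha|}$ for $|\alpha|\le d+1$, then $\|m\|_{\mathcal M_p}\le C_{d,p}B$.
- **Calderón–Zygmund–Hörmander.** If $a\in L^1$, $\|\hat a\|_\infty\le B$ and $\sup_y\int_{|x|>2|y|}|a(x-y)-a(x)|\,dx\le B$, then $\|\hat a\|_{\mathcal M_p}\le C_{d,p}B$.

In the next lemma, the conclusion about $q$ is a case of the theorem of Carbery [3] and Seeger [13]. We include the proof because the conclusion about $|q|^{-2}$ uses the approximation it provides.

**Lemma 6.1.** Let $1<p<\infty$ and $A\ge1$. Let $q:\mathbb R^d\setminus\{0\}\to\mathbb C^d$, and put $q_j=\beta\,q(2^j\cdot)$. Suppose that
$$
|q|\ge A^{-1},\qquad \|\check q_j\|_1+\|q_j\|_{C^{1/3}}\le A\quad(j\in\mathbb Z).
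$$
Then the components of $q$ and the function $|q|^{-2}$ belong to $\mathcal M_p$, with norms at most $C(d,p,A)$.

*Proof.* Constants here depend only on $d$, $p$ and $A$.

*Step 1: approximation by smooth symbols.* For $l\ge0$, let $q_{j,l}$ be the Fourier transform of $\chi(2^{-l}\cdot)\,\check q_j$. It is the convolution of $q_j$ with a Schwartz approximate identity at scale $2^{-l}$. Put
$$
Q_l(\xi)=\sum_{j\in\mathbb Z}(\tilde\beta\,q_{j,l})(2^{-j}\xi).
$$
We have $q=\sum_j(\tilde\beta q_j)(2^{-j}\cdot)$, and the supports of the terms have bounded overlap. Hence
$$
\|Q_l-q\|_\infty\le C2^{-l/3},\qquad|\partial^\alpha Q_l(\xi)|\le C_\alpha2^{l|\alpha|}|\xi|^{-|\alpha|}. \tag{6.1}
$$

Let $a_{j,l}$ be the inverse Fourier transform of $\tilde\beta q_{j,l}$. It is the convolution of a fixed Schwartz function with a function of $L^1$ norm at most $C$ supported in $B_{2^{l+1}}$. Therefore
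$$
\|a_{j,l}\|_1+\|\nabla a_{j,l}\|_1+2^{-l}\big\||x|\,a_{j,l}\big\|_1\le C .
$$
Consequently, for $y\neq0$,
$$
\sum_j\int_{|x|>2|y|}2^{jd}\big|a_{j,l}(2^j(x-y))-a_{j,l}(2^jx)\big|\,dx
\le C\sum_j\min\Big(2^j|y|,\,1,\,\frac{2^l}{2^j|y|}\Big)\le C(1+l).
$$
Apply the Calderón–Zygmund–Hörmander theorem to the finite partial sums of $Q_l$, which converge boundedly and pointwise. We obtain $\|Q_l\|_{\mathcal M_r}\le C_r(1+l)$ for every $1<r<\infty$.

Choose $r$ on the same side of $2$ as $p$, and farther from $2$. Interpolating with the $L^2$ bound from (6.1) gives $\|Q_{l+1}-Q_l\|_{\mathcal M_p}\le C2^{-\varepsilon l}$ for some $\varepsilon=\varepsilon(p)>0$. It follows that
$$
\|q\|_{\mathcal M_p}+\|Q_l\|_{\mathcal M_p}\le C,\qquad\|Q_l-q\|_{\mathcal M_p}\le C2^{-\varepsilon l}. \tag{6.2}
$$

*Step 2: inversion.* By (6.2) we can fix $l=l(d,p,A)$ so that $g=|Q_l|^2$ and $e=g-|q|^2$ satisfy
$$
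\|e\|_{\mathcal M_p}\le\frac1{4A^2}.
$$
Then $g\ge1/(2A^2)$. The chain rule, (6.1) and Mikhlin's theorem give
$$
\|g^{-n-1}\|_{\mathcal M_p}\le C(n+1)^{d+1}(2A^2)^n\qquad(n\ge0).
$$
Hence the series
$$|q|^{-2}=(g-e)^{-1}=\sum_{n\ge0}e^ng^{-n-1}$$
converges in $\mathcal M_p$, with norm at most $C\sum_n(n+1)^{d+1}2^{-n}$. ∎

**Proof of Theorem 4.** Comparing integrands gives
$$
(1-e^{-1})\Phi(t)\le\phi(t)\le\Phi(t),\qquad|t^j\phi^{(j)}(t)|\le C_j\,\phi(t), \tag{6.3}
$$
with constants independent of $w$.

*Reduction to Schwartz functions.* By (6.3) and the bound $\Phi(t)\le(1+t)\Phi(1)$, the symbol $\phi(|\xi|)(1+|\xi|^2)^{-1/2}$ satisfies Mikhlin's condition. So $\phi(|D|)$ maps $W^{1,r}$ boundedly to $L^r$ for all $1<r<\infty$. For $u\in L^p$, this defines $\phi(|D|)u$ as a distribution by duality.

Both $G$ and $\phi(|D|)$ are bounded from $W^{1,p}$ to $L^p$, and both commute with mollification. A distribution $T$ satisfies $\|T\|_p=\sup_\varepsilon\|T*\eta_\varepsilon\|_p$. It therefore suffices to prove (1.7)–(1.9) for Schwartz functions.

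*The hypotheses of Lemma 6.1.* Put $q(\xi)=\lambda(\xi)/\phi(|\xi|)$. We verify the hypotheses with $A=A(d)$. The lower bound on $|q|$ follows from Lemma 2.2.

Dilating $w$ dilates $q$, and multiplying $w$ by a constant leaves $q$ unchanged. So it suffices to estimate $q_0$ under the normalization $\Phi(1)=1$.

By (6.3), each derivative of $\beta(\xi)/\phi(|\xi|)$ is bounded independently of $w$. Its inverse Fourier transform $\psi$ therefore satisfies $\|\psi\|_{W^{1,1}}\le C$. Since $\check q_0=G\psi$, (2.1) gives $\|\check q_0\|_1\le C$.

For the Hölder bound, let $\xi,\xi'\in\{1/4\le|\cdot|\le4\}$ and $R\ge2$. We claim that
$$
\Big|\int_{|z|>R}\frac z{|z|}\,e^{i\xi\cdot z}\,d\kappa\Big|\le CR^{-1/2}.
$$
For $d\ge2$ this follows from polar coordinates, Lemma 2.1 and $\kappa\{|z|>R\}\le1$. For $d=1$, monotonicity bounds the integral by $2w(R)/|\xi|$, and $\frac R2w(R)\le\int_{R/2}^Rw\,dz\le1$.

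Also $\int_{|z|\le R}|z|\,d\kappa\le R$. Hence
$$
|\lambda(\xi)-\lambda(\xi')|\le R\,|\xi-\xi'|+CR^{-1/2}.
$$
The choice $R=2+|\xi-\xi'|^{-2/3}$ gives $|\lambda(\xi)-\lambda(\xi')|\le C|\xi-\xi'|^{1/3}$. Thus $\|q_0\|_{C^{1/3}}\le C$.

*Conclusion.* By Lemma 6.1, the components of $q$ and of $\bar q/|q|^2$ have $\mathcal M_p$ norms at most $C(d,p)$. The identities
$$
\lambda=q\,\phi(|\xi|),\qquad\phi(|\xi|)=\frac{\bar q}{|q|^2}\cdot\lambda
$$
prove (1.7).

If $\Phi_w\le B\Phi_{w'}$, then (6.3) shows that $\phi_w(|\xi|)/\phi_{w'}(|\xi|)$ satisfies Mikhlin's condition with constant $CB$. Together with (1.7), this proves (1.8).

For (1.9), let $G_j$ and $\lambda_j$ now denote the components of $G$ and $\lambda$, and put $E_{jk}=G_ju_k+G_ku_j$. Then
$$
2\lambda_i\lambda_j\hat u_k=\lambda_i\hat E_{jk}+\lambda_j\hat E_{ik}-\lambda_k\hat E_{ij}.
$$
Multiply by $\bar\lambda_i/|\lambda|^2$ and sum over $i$. This expresses $2G_ju_k$ in terms of the entries of $E$, through multipliers of the form $\bar\lambda_i\lambda_m/|\lambda|^2$. Each of these is a component of $\bar q/|q|^2$ times a component of $q$, so its $\mathcal M_p$ norm is at most $C(d,p)$. ∎
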